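\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classical quasi-steady state reduction --\\ The exact order of the error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the classical quasi-steady state (QSS) reduction of parameter dependent polynomial differential equations. Goeke, Walcher and Zerz showed that on bounded time intervals it is approximately accurate precisely near the so-called QSS parameter values. In many applications, however, the reduced system hardly moves on such intervals. We prove matching upper and lower bounds for the error on the whole time scale of the reduced system, uniformly near every QSS parameter value that has an attracting manifold of stationary points. The bounds involve only three algebraic quantities. They yield a necessary and sufficient criterion for validity, for arbitrary QSS varieties. Attractivity cannot be dispensed with: If purely imaginary eigenvalues are admitted, then validity is undecidable, even for mass action systems. For the Michaelis-Menten equation we show that the maximal relative error lies between $1/4$ and $2$ times an explicit expression, for all rate constants and all initial amounts of enzyme and substrate. Both constants are optimal.
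\end{abstract}

\section{Introduction and overview}
A short-lived intermediate in a reaction network is commonly removed by putting its net rate of formation equal to zero, solving for its concentration, and inserting the result into the other rate equations. This is {\em classical QSS reduction}. Goeke, Walcher and Zerz \cite{gwz} asked when the recipe is correct. Their main result says that, on a bounded time interval, the error becomes arbitrarily small exactly when the parameter approaches a {\em QSS parameter value}, that is, a value at which the variety defined by the QSS relations is invariant.

They also pointed out the limitation of this answer. Typically the reduced vector field is itself small, so that the reaction takes place on a long time scale. A reduction may then pass the test on bounded intervals and still predict the wrong rate.

In the present paper we determine the error $E$ on the long time scale. We attach three numbers to each parameter value: the {\em defect} $d$, which measures the failure of invariance; the {\em speed} $\eps$ of the slow motion; and the {\em drift} $b$, which is the part of the defect that accumulates in time. Our main result (Proposition \ref{main}) states that, up to constant factors,
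\[
E\asymp \min\{t,1\}\,d+t\,b\qquad\text{for all times } 0\le t\le T/\eps .
\]
This holds in a full neighborhood of any QSS parameter value with a linearly attracting manifold of stationary points, of any dimension. If the slow flow is contracting, a corresponding estimate holds for all $t\geq0$. Consequently the reduction is valid on its own time scale if and only if $b/\eps\to0$. This also settles the question, left open in \cite{gwz}, for which QSS varieties the classical reduction agrees with singular perturbation reduction.

One would like to have such a criterion without any attractivity hypothesis. We prove that no computable one exists (Proposition \ref{undec}).

The constants in the general estimate are not explicit. For the Michaelis-Menten system we obtain the optimal constants, with no restriction on parameters or time (Proposition \ref{mmprop}). The longer proofs are collected in the Appendix.

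\section{Remarks on classical QSS reduction}
\subsection{Some history}
The reduction was applied to enzyme kinetics by Briggs and Haldane \cite{bh}. Heineken et al.\ \cite{hta} justified it by singular perturbations, and Segel and Slemrod \cite{ss} derived validity conditions from time scale estimates. Singular perturbation theory (Fenichel \cite{fen}; Hoppensteadt \cite{hop} for unbounded intervals) gives convergence to its own reduced system, which may differ from the classical one. Products of blocks of the Jacobian, similar to those used below, have long served as diagnostics for the QSS error; see Tur\'anyi et al.\ \cite{ttp} and Goussis \cite{gou}.

Two papers are closest to ours. In \cite{gwz}, Proposition 2 and its Corollary give the characterization on bounded intervals, with a lower bound for the error that is quadratic in the defect. Proposition 5 of \cite{gwz} shows that classical and singular perturbation reduction agree to first order if the QSS variety is an affine coordinate subspace and coincides with the slow manifold. Feliu, Lax, Walcher and Wiuf \cite{flww} found a necessary and sufficient condition for first order agreement when the system is linear in the QSS species, again with slow manifold equal to the QSS variety. Proposition \ref{cons} below extends both results on agreement. We know of no earlier matching bounds for general systems on the slow time scale.

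\subsection{Benchmark example: Michaelis-Menten}
The irreversible Michaelis-Menten system for substrate $s$ and complex $c$ is
\begin{equation}\label{mm}
\begin{array}{rcl}
\dot s&=&-k_1e_0s+(k_1s+k_{-1})c,\\
\dot c&=&\phantom{-}k_1e_0s-(k_1s+k_{-1}+k_2)c.
\end{array}
\end{equation}
Put $K_S=k_{-1}/k_1$ and $K_M=(k_{-1}+k_2)/k_1$. QSS for complex gives
\begin{equation}\label{mmred}
\dot{\bar s}=-k_2\Psi(\bar s),\qquad \Psi(s)=\frac{e_0s}{K_M+s}.
\end{equation}
Several expressions have been proposed to govern the accuracy of \eqref{mmred} for the initial value $(s_0,0)$. The best known is $e_0/(K_M+s_0)$, from \cite{ss}; see Srivastava et al.\ \cite{sebs} for a recent discussion. Eilertsen, Schnell and Walcher \cite{esw} formulated the goal of a dimensionless parameter that controls $|s-\bar s|/s_0$. They proved upper bounds of first order in $e_0/(K_M+s_0)$ for low enzyme concentration. Necessary conditions of a local nature, near the stationary point, were derived in \cite{anti}. We return to this problem in Subsection \ref{mmsec}.

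\section{The error of the classical QSS reduction}
\subsection{Notation}
We consider a system
\begin{equation}\label{sys}
\dot x=f(x,z,\pi),\qquad \dot z=g(x,z,\pi),\qquad x\in\R^r,\ z\in\R^{n-r},
\end{equation}
which is polynomial in the variables and in the parameter $\pi$. We write $y=(x,z)$ and $h=(f,g)$. The QSS species are the entries of $z$. Fix a parameter value $\pi^*$ and a compact connected set $X\subset\R^r$ with nonempty interior. As in \cite{gwz} we assume the rank condition that is needed to define the reduction:
\begin{itemize}
\item[(Q)] There is a real analytic map $\Psi$, defined near $X\times\{\pi^*\}$, such that $g=0$ and $D_zg$ is invertible at all points $(x,\Psi(x,\pi),\pi)$.
\end{itemize}
The graph of $\Psi(\cdot,\pi)$ is the {\em QSS variety}. The reduced equation is
\begin{equation}\label{red}
\dot{\bar x}=F(\bar x,\pi):=f(\bar x,\Psi(\bar x,\pi),\pi).
\end{equation}
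We usually suppress $\pi$. For a solution of \eqref{red}, the curve $\bar y=(\bar x,\Psi(\bar x))$ satisfies
\begin{equation}\label{defecteq}
\dot{\bar y}=h(\bar y)+(0,v(\bar x)),\qquad v:=D\Psi\,F=-(D_zg)^{-1}D_xg\,f,
\end{equation}
with the last expression evaluated on the QSS variety.

\begin{definition}
\begin{enumerate}[(a)]
\item The {\em defect} is $d(\pi)=\max_{x\in X}|v(x,\pi)|$. Thus $\pi$ is a QSS parameter value if and only if $d(\pi)=0$.
\item The {\em error} $E(\pi,t)$ is the supremum of $\min\{1,|y(\tau)-\bar y(\tau)|\}$ over all $\tau\in[0,t]$ and all solutions of \eqref{red} with $\bar x([0,\tau])\subseteq X$. Here $y$ solves \eqref{sys} with $y(0)=\bar y(0)$. The value is taken to be $1$ if $y$ does not exist up to time $\tau$.
\item The error $E_x(\pi,t)$ of the retained species is defined in the same way, with $|x(\tau)-\bar x(\tau)|$.
\end{enumerate}
\end{definition}

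Both errors are nondecreasing in $t$, and $E_x\le E$. Norms are Euclidean. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ for all $\pi$ in some neighborhood of $\pi^*$, with $C$ independent of $\pi$, of $t$ and of initial values. The constant and the neighborhood may depend on the system, on the fixed sets, and on the numbers $T$ and $\kappa$ below. By $A\asymp B$ we mean $A\lesssim B\lesssim A$.

\subsection{Bounded time intervals}
Uniformity in $\pi$ rests on the following inequality of Bernstein type. Such inequalities are known; see Fran\c{c}oise and Yomdin \cite{fy}. A proof is included in the Appendix, \ref{applem}.

\begin{lemma}\label{bern}
Let $K\subset\R^k$ be compact and connected, let $B\subseteq K$ be a closed ball of positive radius, and let $\phi$ be real analytic near $K\times\{\pi^*\}$. Then there is a compact neighborhood $K'$ of $K$ such that
\[
\|\phi(\cdot,\pi)\|_{C^2(K')}\lesssim\max_{B}|\phi(\cdot,\pi)|.
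\]
\end{lemma}

A first consequence is a quantitative form of the characterization in \cite{gwz}.

\begin{proposition}\label{short}
For every $T>0$ one has $E(\pi,t)\asymp t\,d(\pi)$ for $0\le t\le T$.
\end{proposition}
\begin{proof}
Put $u=y-\bar y$. While $|u|\le1$ and $\bar x\in X$, equation \eqref{defecteq} gives $|\dot u|\le L|u|+d$, with $L$ a Lipschitz constant of $h$. Hence $E\le e^{LT}t\,d$.

Now fix a closed ball in the interior of $X$. By Lemma \ref{bern} it contains a point $x_0$ with $|v(x_0)|\gtrsim d$, and moreover $Dv=O(d)$. The solution of \eqref{red} through $x_0$ stays in $X$ up to a time $t_0>0$ independent of $\pi$. For small $t_0$ we have $\dot u=-(0,v(x_0))+O(td)$ on $[0,t_0]$. After decreasing $t_0$ again, this gives $|u(t)|\gtrsim td$ for $t\le t_0$. Monotonicity of $E$ finishes the proof.
\end{proof}

If $\pi^*$ is not a QSS parameter value, it follows that $E\asymp\min\{t,1\}$ for all $t$. Near a QSS parameter value, the estimate $td$ cannot be extrapolated to long times. For instance, the system $\dot x=\mu$, $\dot z=x-z$ with $\mu>0$ has $d=\mu$, but its error never exceeds $\mu$. We have to find the part of the defect that accumulates.

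\section{Structure and singular perturbations}
\subsection{The singular setting}
Let $\pi^*$ be a QSS parameter value, and let $0\le\ell\le r$. We split $x=(\xi,\zeta)$ with $\xi\in\R^\ell$ and put $w=(\zeta,z)$. Then \eqref{sys} reads
\[
\dot\xi=p(\xi,w,\pi),\qquad \dot w=q(\xi,w,\pi).
\]
We assume that there is a closed ball $\Xi\subset\R^\ell$ with $X\subseteq\Xi\times\R^{r-\ell}$, such that the following hold at $\pi=\pi^*$.
\begin{itemize}
\item[(T1)] There is a set $S$ of stationary points which is the graph of an analytic map $\Xi\to\R^{n-\ell}$. It lies in the graph of $\Psi$ over $X$, and one of its points lies over the interior of $X$.
\item[(T2)] On $S$, the matrix $D_wq$ is invertible, and $Dh$ has $n-\ell$ eigenvalues with negative real part.
\item[(T3)] If a solution of \eqref{red} stays in $X$ for all $t\geq0$, then $\bar y(t)$ tends to $S$.
\end{itemize}
The case $\ell=r$ is called {\em fully singular} in \cite{gwz}. There $S$ is the QSS variety and (T3) is automatic. For $\ell=0$ the set $S$ is a linearly stable stationary point.

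\begin{remark}\label{local}\em
Locally, these conditions only say that $\pi^*$ is a Tikhonov-Fenichel parameter value (\cite{gwz}, Appendix). Indeed, let $y^*$ lie on an $\ell$-dimensional manifold of stationary points and on the invariant QSS variety, and let $Dh(y^*)$ have $n-\ell$ eigenvalues with negative real part. Then $DF(x^*)$ is the restriction of $Dh(y^*)$ to the tangent space of the QSS variety, and this space contains the kernel of $Dh(y^*)$. So $DF(x^*)$ has exactly $r-\ell$ nonzero eigenvalues, hence a nonzero principal minor of order $r-\ell$. Take the corresponding variables as $\zeta$. Since $\det D_wq$ is the product of this minor and $\det D_zg$, conditions (T1) and (T2) hold for a small ball $\Xi$. Condition (T3) holds if $X$ is a thin tube around the projection of $S$; see \eqref{decay} in the Appendix.
\end{remark}

By the implicit function theorem, $S$ continues to a graph $S_\pi=\{w=\Theta(\xi,\pi)\}$ on which $q=0$. It is contained in the QSS variety. Evaluating everything on $S_\pi$, we define functions of $(\xi,\pi)$:
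\[
G=p,\qquad N=D_wp\,(D_wq)^{-1},\qquad \Gamma=N\begin{pmatrix}0\\ D_\xi\Psi\end{pmatrix},\qquad a=(I-N\,D\Theta)^{-1}G.
\]
The inverse in the last formula exists (Appendix, \ref{appmain}), and $a$ is the leading term of the slow vector field of \eqref{sys}. Since $F=(G,0)$ on $S_\pi$, we have $\Gamma G=N\binom{0}{v}$.

\begin{definition}
The {\em speed} and the {\em drift} are
\[
\eps(\pi)=\max_{\Xi}|G(\cdot,\pi)|,\qquad b(\pi)=\max_\Xi|(\Gamma G)(\cdot,\pi)|.
\]
For $\ell=0$ both are zero.
\end{definition}
We have $b\lesssim\eps$ and, by Lemma \ref{bern}, $b\lesssim d$. If $\eps=0$ we read $1/\eps$ as $\infty$ and $b/\eps$ as $0$. In the fully singular case the formulas become
\begin{equation}\label{fully}
G=F,\qquad \Gamma=-D_zf\,(D_zg)^{-2}D_xg .
\end{equation}

\subsection{The exact order of the error}
\begin{proposition}\label{main}
Let $\pi^*$ be a QSS parameter value that satisfies (T1)--(T3), and let $T>0$. For all $\pi$ near $\pi^*$ the following hold.
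\begin{enumerate}[(a)]
\item For $0\le t\le T/\eps(\pi)$,
\[
E(\pi,t)\asymp\min\{t,1\}\,d(\pi)+t\,b(\pi).
\]
\item In the same range, $t\,b(\pi)\lesssim E_x(\pi,t)+d(\pi)$.
\item Fix $\kappa>0$. For those $\pi$ that satisfy $\langle Da(\xi)u,u\rangle\le-\kappa\,\eps(\pi)|u|^2$ for all $\xi\in\Xi$ and $u\in\R^\ell$, one has
\[
E(\pi,t)\asymp\min\{t,1\}\,d(\pi)+\min\{t,1/\eps(\pi)\}\,b(\pi)\qquad\text{for all }t\geq0.
\]
\end{enumerate}
\end{proposition}

The proof is given in the Appendix, \ref{appmain}. Note that $\eps$ is the actual speed of the slow motion. It may be far smaller than $|\pi-\pi^*|$, and no curve in parameter space has to be chosen. Since $d(\pi)\to0$ as $\pi\to\pi^*$, parts (a) and (b) imply the following characterization.

\begin{corollary}
Let $\pi_j\to\pi^*$, and abbreviate $\eps_j=\eps(\pi_j)$. For any $T>0$ the following are equivalent.
\begin{enumerate}[(a)]
\item $E(\pi_j,T/\eps_j)\to0$.
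\item $E_x(\pi_j,T/\eps_j)\to0$.
\item $b(\pi_j)/\eps_j\to0$.
\end{enumerate}
\end{corollary}
In this case we call the reduction {\em valid} along the sequence. Under a rank condition, the retained species alone already show the full order of the error.

\begin{proposition}\label{obs}
In the setting of Proposition \ref{main} let $\ell=r$. Assume that at some point of $S$ over the interior of $X$, the matrices $D_zf\,(D_zg)^j$, $j\geq0$, have no common nonzero null vector. Then $E_x(\pi,t)\asymp E(\pi,t)$ for $1\le t\le T/\eps(\pi)$.
\end{proposition}
\begin{proof}
By Proposition \ref{main}(a),(b) it suffices to show $E_x(\pi,1)\gtrsim d$. Let $J^*$ be the Jacobian at the given point. For a matrix $J$ and $v_0\in\R^{n-r}$, let $u^0=(u^0_x,u^0_z)$ solve $\dot u^0=Ju^0-(0,v_0)$ with $u^0(0)=0$. Suppose that $J=J^*$ and that $u^0_x$ vanishes on $[0,1]$. Then $D_zf\,u^0_z=0$ and $\dot u^0_z=D_zg\,u^0_z-v_0$. Differentiation at $t=0$ gives $D_zf(D_zg)^jv_0=0$ for all $j$, so $v_0=0$. By compactness, $\max_{[0,1]}|u^0_x|\gtrsim|v_0|$ for all $J$ near $J^*$.

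Use Lemma \ref{bern} to choose $x_0$ in a small ball around the given point with $|v(x_0)|\gtrsim d$. For $t\le1$ we have $\bar x(t)=x_0+O(\eps)$ and $y-\bar y=O(d)$, and here $d\lesssim\eps$. Therefore $y-\bar y=u^0+O(\eps d)$, with $J=Dh(\bar y(0))$ and $v_0=v(x_0)$. The claim follows because $\eps\to0$.
\end{proof}

\begin{remark}\em
If $\ell<r$, or if the condition of Proposition \ref{obs} fails, the Corollary still decides validity for the retained species. We have not determined the exact order of $E_x$ in these cases when $tb\lesssim d$. We also do not treat parameter values at which (Q) fails.
\end{remark}

\subsection{Consistency with singular perturbation reduction}
The Corollary can often be evaluated at $\pi^*$ alone. Put $\Gamma_0=\Gamma(\cdot,\pi^*)$.

\begin{proposition}\label{cons}
Let the hypotheses of Proposition \ref{main} hold.
\begin{enumerate}[(a)]
\item If $\Gamma_0\equiv0$, then $E(\pi,T/\eps)\lesssim|\pi-\pi^*|$. This applies whenever the QSS variety at $\pi^*$ is an affine coordinate subspace.
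\item If $\Gamma_0$ is invertible at some point of $\Xi$, then $E_x(\pi,T/\eps)\asymp1$ for all $\pi$ near $\pi^*$ with $\eps(\pi)>0$.
\item Along a ray $\pi=\pi^*+\mu\pi'$, $\mu>0$, write $G=\mu G_1+O(\mu^2)$, and assume $G_1\not\equiv0$. If $\Gamma_0G_1\equiv0$, then $E(\pi,T/\eps)=O(\mu)$. Otherwise $E_x(\pi,T/\eps)\asymp1$.
\item If $\ell=r$, then the classical and the Tikhonov-Fenichel reduction agree to first order in $\mu$ if and only if $\Gamma_0G_1\equiv0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (a), both $d$ and $b/\eps\le\max_\Xi\|\Gamma\|$ are $O(|\pi-\pi^*|)$. For a coordinate subspace one has $D\Psi=0$ at $\pi^*$. In (b) we have $|\Gamma G|\gtrsim|G|$ on some ball, so $b\gtrsim\eps$ by Lemma \ref{bern}. In (c) we have $\eps\asymp\mu$, $d=O(\mu)$ and $b=\mu\max|\Gamma_0G_1|+O(\mu^2)$. In each case Proposition \ref{main} gives the assertion.

For (d), let $h_1$ be the first order term of $h$ along the ray. The Tikhonov-Fenichel reduction is the projection of $\mu h_1$ to the tangent space of $S$, along the image of $Dh$ (\cite{fen}; \cite{gwz}, Appendix). This image is the kernel of $(I,-N)$, and $(I,-N)h_1=G_1$. So that reduction is $\dot x=\mu(I-\Gamma_0)^{-1}G_1$, whereas the classical one is $\dot x=\mu G_1+O(\mu^2)$.
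\end{proof}

For $\ell=1$, parts (a) and (b) exhaust all cases. Validity then does not depend on how $\pi^*$ is approached, as long as $\eps>0$. For systems that are linear in $z$, part (d) is the criterion of \cite{flww}.

\subsection{Computational issues}
If $X$ is semialgebraic, then so are $\Psi$ and $\Theta$, being branches of the solution sets of $g=0$ and $q=0$. Hence $d$, $\eps$ and $b$ are semialgebraic functions of $\pi$. In particular the regions $\{\pi:\ d+b/\eps<\delta\}$ are described by polynomial equations and inequalities. For rational data, validity along a given algebraic curve can be decided by quantifier elimination. No resolution of $g=0$ by radicals is required.

This changes completely if the real parts in (T2) are allowed to be zero. Note that for $\ell=r$ the quantities $\eps$ and $b$ remain defined by \eqref{fully}.

\begin{proposition}\label{undec}
Consider systems \eqref{sys} with $r=1$, a single parameter $\mu$ and rational coefficients, given together with a rational interval $X$ and a polynomial $\Psi$ that satisfies (Q) at $\mu=0$. Assume:
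\begin{itemize}
\item For $\mu=0$ the QSS variety consists of stationary points, at which $Dh$ is diagonalizable over $\mathbb C$ and has all its eigenvalues on the imaginary axis.
\item One has $\eps(\mu)>0$ for small $\mu>0$, and $b/\eps\to0$ as $\mu\downarrow0$.
\end{itemize}
No algorithm decides, for all such systems, whether $E(\mu,1/\eps(\mu))\to0$ as $\mu\downarrow0$. The same is true for the subclass of mass action systems whose rate constants are monomials in $\mu$.
\end{proposition}

The proof is in the Appendix, \ref{appundec}. Korda \cite{korda} recently proved that Lyapunov stability of polynomial vector fields is undecidable. Our problem is related, but it involves a parameter and a prescribed time horizon, and we derive the result from a theorem of Laczkovich \cite{lacz}.

\section{Examples and applications}
\subsection{Michaelis-Menten for all parameter values}\label{mmsec}
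Consider \eqref{mm} on $X=[0,s_0]$, near a parameter value with $k_1,k_{-1}>0$ and $k_2e_0=0$. Then (T1)--(T3) hold with $\ell=r=1$, and
\[
G=-k_2\Psi,\qquad \Gamma=-\nu\,\Psi',\qquad \nu(s):=\frac{K_S+s}{K_M+s}.
\]
For nonnegative parameters we get $\eps\asymp k_2e_0$ and $d\asymp b\asymp k_2e_0^2$. So on the time scale of the reaction the error has exact order $e_0$, however small $k_2>0$ may be. This quantifies the failure for slow product formation that was observed in \cite{gwz}.

For this system one can remove all restrictions on the parameters, and treat the usual initial value $c(0)=0$.

\begin{proposition}\label{mmprop}
Let $k_1,k_2,e_0,s_0>0$ and $k_{-1}\geq0$. Let $(s,c)$ solve \eqref{mm} with initial value $(s_0,0)$, and let $\bar s$ solve \eqref{mmred} with $\bar s(0)=s_0$. Then
\[
\frac14\,\eps_*\ \le\ \sup_{t\geq0}\frac{|s(t)-\bar s(t)|}{s_0}\ \le\ 2\,\eps_*,
\]
where
\[
\eps_*:=\frac{K_S+s_0}{K_M+s_0}\cdot\frac{e_0}{K_M+s_0+e_0}.
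\]
Neither constant can be improved.
\end{proposition}
\begin{proof}
Scale time so that $k_1=1$; then $k_2\le K_M$. Put $\lambda=K_M+s_0+e_0$ and $\nu_0=\nu(s_0)$. Along the solution we have $0\le c\le e_0$, $s+c\le s_0$ and $s\geq s_0e^{-e_0t}$. From the form of $\nu$ it follows that
\begin{equation}\label{nubound}
\nu_0e^{-e_0t}\le\nu_0\,s/s_0\le\nu(s)\le\nu_0 .
\end{equation}
System \eqref{mm} implies the identity $\dot s=-k_2\Psi(s)-\nu(s)\dot c$. Thus $u=\bar s-s$ satisfies
\[
\dot u=-\alpha u+\nu(s)\dot c,\qquad \alpha:=\frac{k_2e_0K_M}{(K_M+s)(K_M+\bar s)}\in[0,e_0],
\]
and therefore
\begin{equation}\label{voc}
u(t)=\int_0^t\exp\Big(-\int_\tau^t\alpha\Big)\,\nu(s(\tau))\,\dot c(\tau)\,d\tau .
\end{equation}
It is known that $c$ increases up to some time $t_*$ and decreases afterwards (see \cite{esw}). Indeed, at a zero of $\dot c$ one has $c=\Psi(s)\in(0,e_0)$ and $\ddot c=-(e_0-c)k_2c<0$. Moreover $c$ cannot increase forever, since $k_2\int_0^\infty c\le s_0$.

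{\em Upper bound.} Let $c_*=c(t_*)$. In \eqref{voc} the weight of $\dot c$ lies in $[0,\nu_0]$, and the total increase and total decrease of $c$ are each at most $c_*$. Hence $|u|\le\nu_0c_*$. From $c_*=\Psi(s(t_*))\le\Psi(s_0-c_*)$ we get $c_*(\lambda-c_*)\le e_0s_0$. Since $c_*\le\min\{e_0,s_0\}\le\lambda/2$, this gives $c_*\le2e_0s_0/\lambda$, as required.

{\em Lower bound.} For $t\le t_*$, \eqref{nubound} and \eqref{voc} yield $u(t)\geq\nu_0e^{-e_0t}c(t)$. The right hand side decreases after $t_*$, so $\sup u\geq\nu_0e^{-e_0t}c(t)$ for every $t\geq 0$. From $\dot c\geq e_0s_0e^{-e_0t}-(\lambda-e_0)c$ and $e_0\le\lambda$ we obtain
\[
e^{-e_0t}c(t)\geq e_0s_0\int_0^te^{-2e_0\tau}e^{-\lambda(t-\tau)}\,d\tau\geq\frac{e_0s_0}{\lambda}\big(e^{-\lambda t}-e^{-2\lambda t}\big).
\]
Now choose $t$ with $e^{-\lambda t}=1/2$.

{\em Optimality.} Let $e_0=s_0=1$ and $k_{-1},k_2\to0$. Then $\eps_*\to1/2$, while $s\to1/(1+t)$ and $\bar s\to1$ on bounded intervals. So the constant $2$ is optimal.

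Next let $k_{-1}=0$ and $k_2=1$. From $\dot s=-e_0s+sc$ we get $0\le s-s_0e^{-e_0t}\le s_0^2/e_0$. Integration of \eqref{mmred} gives $s_0e^{-e_0t}=\bar s\,e^{\bar s-s_0}$, whence
\[
0\le\bar s-s_0e^{-e_0t}\le\bar s(s_0-\bar s)\le s_0^2/4.
\]
So the relative error is at most $s_0/4+s_0/e_0$, whereas $\eps_*/s_0\to1$ as $s_0\to0$ and $e_0\to\infty$. Thus $1/4$ is optimal.
\end{proof}

In this sense the Michaelis-Menten equation for substrate is accurate if and only if
\[
e_0\ll K_M+s_0\qquad\text{or}\qquad k_{-1}+k_1s_0\ll k_2 .
\]
The first alternative is the condition of Segel and Slemrod. The second places no restriction on the enzyme concentration. We claim no novelty for an upper bound in the limit $e_0\to0$, where similar expressions appear in \cite{esw}. What is new is the lower bound, the unrestricted parameter range, and the optimal constants.

\subsection{A slow manifold of smaller dimension}
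The first order network
\[
\begin{array}{rcl}
\dot x_1&=&-k_1x_1+k_2x_2,\\
\dot x_2&=&k_1x_1-(k_2+k_3)x_2+k_4z,\\
\dot z&=&k_3x_2-(k_4+k_5)z
\end{array}
\]
appears in the Appendix of \cite{gwz}. Let $k_3>0$ be small, with the other rate constants fixed and positive. Here $r=2$ but $\ell=1$. Take $\xi=x_2$, and let $X$ be a rectangle that contains the segment $k_1x_1=k_2x_2$ over $\Xi$. Then
\[
\Psi=\frac{k_3x_2}{k_4+k_5},\qquad G=-k_5\Psi,\qquad 1-N\,D\Theta=1+\frac{k_2}{k_1}+O(k_3).
\]
So $\eps\asymp d\asymp k_3$ and $b=O(k_3^2)$, and Proposition \ref{main}(c) applies. The error has exact order $k_3$ for all $t\geq1$.

\subsection{A curved QSS variety}
Let the catalytic step of an enzyme require a modifier $m$, which is produced in the presence of substrate and removed in pairs:
\[
\begin{array}{rcl}
\dot s&=&-k_1(e_0-c)s+k_{-1}c,\\
\dot c&=&k_1(e_0-c)s-k_{-1}c-k_2mc,\\
\dot m&=&k_3s-2k_4m^2.
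\end{array}
\]
We take $z=(c,m)$, fixed positive rate constants, and an interval $X\subset(0,\infty)$. At $e_0=0$ the QSS variety is the curve $c=0$, $m=\sqrt{k_3s/(2k_4)}$, which consists of stationary points. It is not a coordinate subspace, and the system is not linear in $z$. So neither \cite{gwz}, Proposition 5 nor \cite{flww} applies.

On this curve $N=(*,0)$ and $D\Psi=(0,*)^{\rm tr}$, hence $\Gamma_0\equiv0$. The nonzero eigenvalues of $Dh$ are $-(k_1s+k_{-1}+k_2m)$ and $-4k_4m$. We find $\eps\asymp d\asymp e_0$ and $b=O(e_0^2)$. The reduction is valid, with error of exact order $e_0$ for $1\le t\le T/e_0$.

\section{Appendix}
\subsection{Analytic families}\label{applem}
\begin{proof}[Proof of Lemma \ref{bern}]
We may assume that $\phi$ is scalar. Let $\mathcal O$ be the Noetherian local ring of analytic germs at $\pi^*$, with maximal ideal $\mathfrak m$. The germs $\phi(x,\cdot)$ with $x\in B$ generate an ideal $\mathcal I$. Finitely many of them, say $\phi(x_1,\cdot),\dots,\phi(x_M,\cdot)$, already generate it.

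For each $j$, the class of $\phi(x,\cdot)$ in the finite dimensional space $\mathcal O/(\mathcal I+\mathfrak m^j)$ depends analytically on $x$ in a connected neighborhood of $K$. It vanishes on $B$, hence identically. So all derivatives $\partial_x^\alpha\phi(x^0,\cdot)$ with $x^0\in K$ lie in $\mathcal I+\mathfrak m^j$.

Let $(\widetilde{\mathcal O},\widetilde{\mathfrak m})$ be the local ring of analytic germs at $(x^0,\pi^*)$. Taylor expansion in $x$ shows that $\phi\in\mathcal I\widetilde{\mathcal O}+\widetilde{\mathfrak m}^j$ for all $j$. By Krull's intersection theorem, $\phi\in\mathcal I\widetilde{\mathcal O}$. Thus
\[
\phi(x,\pi)=\sum_{i=1}^M\psi_i(x,\pi)\,\phi(x_i,\pi)
\]
near $(x^0,\pi^*)$, with analytic $\psi_i$. Differentiate this identity in $x$, and cover $K$ by finitely many such neighborhoods.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{appmain}
We may assume $T\geq1$. The neighborhood of $\pi^*$ will be decreased finitely often, so $d$ and $\eps$ are as small as we wish. By Lemma \ref{bern}, the $C^2$ norms of $v$, $G$ and $\Gamma G$ on fixed neighborhoods of $X$, resp.\ $\Xi$, are $O(d)$, $O(\eps)$ and $O(b)$. Derivatives of norms are upper right derivatives. For $\ell=0$ the variables $\xi$, $\theta$ and $u_1$ below are absent.

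\medskip\noindent{\em Step 1: Coordinates.} Put $\eta=w-\Theta(\xi)$. Then
\[
\dot\xi=G+D_wp\,\eta+O(|\eta|^2),\qquad \dot\eta=-D\Theta\,G+\Lambda\eta+O(|\eta|^2),
\]
where the coefficients are functions of $\xi$, and
\[
\Lambda:=D_wq-D\Theta\,D_wp=(I-D\Theta\,N)D_wq .
\]
At $\pi^*$ we have $G=0$, so by (T2) all eigenvalues of $\Lambda$ have negative real part. This persists nearby. In particular $I-D\Theta\,N$ is invertible, hence so is $I-N\,D\Theta$, and
\[
M:=D_wp\,\Lambda^{-1}=(I-N\,D\Theta)^{-1}N,\qquad (I+M\,D\Theta)G=a .
\]
Set $\theta=\xi-M(\xi)\eta$. Then $\dot\theta=a(\xi)-(DM(\xi)G(\xi))\eta+O(|\eta|^2)$.

Choose a ball $\Xi'$ slightly larger than $\Xi$, and a small $\rho_1>0$. Then $\chi=(\theta,\eta)$ is a coordinate system on the convex set $W=\Xi'\times\{|\eta|\le\rho_1\}$, with bounds uniform in $\pi$. Substituting $\xi=\theta+M(\theta)\eta+O(|\eta|^2)$, we write \eqref{sys} as $\dot\chi=H(\chi)$, with
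\[
\begin{array}{rcl}
H_1&=&a(\theta)+R_1(\theta)\eta+O(|\eta|^2),\\
H_2&=&-(D\Theta\,G)(\theta)+(\Lambda(\theta)+R_2(\theta))\eta+O(|\eta|^2).
\end{array}
\]
Here $R_1$ and $R_2$ are linear in $G$ and $DG$, so they are $O(\eps)$ in the $C^1$ norm. The remainders are analytic and vanish to second order on $\eta=0$. Consequently
\begin{equation}\label{jac}
\begin{array}{ll}
D_\theta H_1=Da(\theta)+O\big((\eps+|\eta|)|\eta|\big),& D_\eta H_1=O(\eps+|\eta|),\\[2pt]
D_\theta H_2=O(\eps+|\eta|),& D_\eta H_2=\Lambda(\theta)+O(\eps+|\eta|),
\end{array}
\end{equation}
and $\|a\|_{C^2}=O(\eps)$.

By \eqref{defecteq}, the reduced solution satisfies $\dot{\bar\chi}=H(\bar\chi)+\delta(\bar\chi)$, where $\delta$ is the vector field $(0,v)$ in the new coordinates. It is $O(d)$ in the $C^1$ norm. On $\eta=0$ we have $v=D_\xi\Psi\,G=O(\eps)$ and $\delta_1=-M\binom0v=-\beta$, where
\[
\beta:=(I-N\,D\Theta)^{-1}\Gamma G .
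\]
Note that $|\beta|\asymp|\Gamma G|$ and $\|\beta\|_{C^1}=O(b)$. Altogether,
\begin{equation}\label{delta}
\delta_1=-\beta(\theta)+O(d|\eta|),\qquad \delta=O(d),\qquad \delta=O(\eps+d|\eta|).
\end{equation}

\medskip\noindent{\em Step 2: Approach to $S_\pi$.} Let $P(\theta)$ be the positive definite solution of $\Lambda^{\rm tr}P+P\Lambda=-I$, and put $|\eta|_\theta=(\eta^{\rm tr}P(\theta)\eta)^{1/2}$. Along both $\chi$ and $\bar\chi$ we have
\[
\dot\theta=O(\eps+|\eta|),\qquad\dot\eta=\Lambda(\theta)\eta+O\big(\eps+(d+|\eta|)|\eta|\big).
\]
For small $\rho_1$ and $d$ this gives $\frac{d}{dt}|\eta|_\theta\le-\gamma|\eta|_\theta+C\eps$, with a fixed $\gamma>0$. Hence, as long as the solution remains in $W$,
\begin{equation}\label{decay}
|\eta(t)|\lesssim\eps+|\eta(0)|e^{-\gamma t}.
\end{equation}

\medskip\noindent{\em Step 3: Upper bound.} Fix $\rho>0$ much smaller than $\rho_1$ and than the distance from $\Xi$ to the boundary of $\Xi'$. Consider first a reduced solution in $X$ with $|\bar\eta(0)|\le\rho$. Since $\bar\xi\in\Xi$, \eqref{decay} shows that $\bar\chi$ stays in $W$, at a fixed distance from the boundary.

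Put $u=(u_1,u_2)=\chi-\bar\chi$, and allow $u(0)\neq0$. As long as $|u|\le\rho$, also $\chi$ lies in $W$, and
\[
|\eta|+|\bar\eta|\lesssim m(t):=\eps+\rho e^{-\gamma t}.
\]
Apply the mean value theorem in $W$, using \eqref{jac} and \eqref{delta}. On the segment from $\bar\chi$ to $\chi$ we have $D_\eta H_2=\Lambda(\bar\theta)+O(\eps+\rho)$. For small $\rho$, and after decreasing $\gamma$, we obtain
\begin{align}
\dot u_1&=\beta(\bar\theta)+O\big(m\,(|u|+d)\big),\label{u1}\\
\tfrac{d}{dt}|u_2|_{\bar\theta}&\le-\gamma|u_2|_{\bar\theta}+C\,(m|u_1|+d).\label{u2}
\end{align}
For $t\le T/\eps$ one has $\int_0^tm\le T+\rho/\gamma$. Integration of \eqref{u1} and \eqref{u2} therefore gives
\[
|u(t)|\lesssim|u(0)|+d+tb+\int_0^tm|u|,
\]
and Gronwall's lemma yields
\begin{equation}\label{upper}
|u(t)|\lesssim|u(0)|+d+tb .
\end{equation}
If the right hand side is below a small fixed threshold, then $|u|\le\rho$ persists up to time $t$ by continuity, and \eqref{upper} holds unconditionally. Otherwise the desired bound for the error is trivial, because $E\le1$.

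To treat arbitrary initial values in $X$, we claim that there is a $t_1$ with the following property: For $\pi$ near $\pi^*$, every reduced solution that stays in $X$ on $[0,t_1]$ satisfies $|\bar\eta|<\rho$ at some time in this interval. Otherwise there would be $\pi_j\to\pi^*$ and solutions that stay in $X$ with $|\bar\eta|\geq\rho$ on $[0,j]$. A subsequence would converge to a solution that contradicts (T3).

Up to that time the error is $O(d)$, by Proposition \ref{short}. Afterwards \eqref{upper} applies. So $E\lesssim d+tb$. Together with Proposition \ref{short} for $t\le1$, this is the upper bound in (a).

\medskip\noindent{\em Step 4: Lower bound.} Proposition \ref{short} gives $E\gtrsim\min\{t,1\}\,d$. We prove (b), and may assume $b>0$. Take a point of $S$ over the interior of $X$, and a small ball around its $\xi$-component. By Lemma \ref{bern} this ball contains a point $\xi_0$ with $|\beta(\xi_0)|\geq c_0b$, where $c_0>0$ is fixed. Let $\chi(0)=\bar\chi(0)=(\xi_0,0)$.

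By \eqref{decay} we have $|\eta|,|\bar\eta|\lesssim\eps$. So $m$ may be replaced by $\eps$ in \eqref{u1} and \eqref{u2}, and $|\bar\theta(t)-\xi_0|\lesssim\eps t$. Let $t\le T_0/\eps$ with a small fixed $T_0$. Then $\bar x$ stays in $X$, and \eqref{upper} holds because $d+tb\lesssim d+T_0$ is small. Integration of \eqref{u1} gives
\[
u_1(t)=t\,\beta(\xi_0)+O\big(\eps t\,(d+tb)\big).
\]
After decreasing $T_0$ we conclude that $|u_1(t)|\geq\frac12c_0tb-Cd$.

Next, $\eps|u|\lesssim\eps d+\eps tb\lesssim d$, so \eqref{u2} gives $u_2=O(d)$. Therefore
\[
\xi-\bar\xi=u_1+M(\xi)u_2+\big(M(\xi)-M(\bar\xi)\big)\bar\eta=u_1+O(d).
\]
This proves (b) for $t\le T_0/\eps$. Monotonicity of $E_x$ extends it to $t\le T/\eps$.

For $t\geq1$ we now have $d+tb\lesssim E_x+d\lesssim E$. For $t\le1$ we have $tb\lesssim td\lesssim E$. This completes the proof of (a).

\medskip\noindent{\em Step 5: Unbounded intervals.} The lower bound in (c) follows from (a) and monotonicity. For the upper bound we may assume $\eps>0$. By (a) we only need to consider $t\geq t_1+1/\eps$, starting with $|u|\lesssim d+b/\eps$. For these times the exponential term in $m$ is $O(\eps)$, so $m\lesssim\eps$.

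The segment from $\bar\theta$ to $\theta$ lies within distance $O(\eps+|u|)$ of $\Xi$, and $D^2a=O(\eps)$. So while $|u|$ is small, the contraction hypothesis holds on this segment with $\kappa/2$ in place of $\kappa$. By \eqref{jac} and \eqref{delta},
\[
\tfrac{d}{dt}|u_1|\le-\tfrac{\kappa}{3}\eps|u_1|+C\big(\eps|u_2|_{\bar\theta}+b+\eps d\big).
\]
Let $V=|u_1|+(2C/\gamma)\,\eps|u_2|_{\bar\theta}$. With \eqref{u2} we obtain, for small $\eps$,
\[
\dot V\le-\tfrac{\kappa}{4}\eps V+C'(b+\eps d).
\]
Hence $|u_1|\le V\lesssim d+b/\eps$ for all these times, and \eqref{u2} gives the same bound for $u_2$. The smallness assumption on $u$ is removed as in Step 3. \qed

\subsection{Proof of Proposition \ref{undec}}\label{appundec}
Let $\mathcal R$ be the ring of functions on $\R$ generated by the integers and by $\sigma$, $\sin\sigma^j$ and $\sin(\sigma\sin\sigma^j)$, $j\geq1$. Laczkovich \cite{lacz} proved that no algorithm decides whether a given $\varphi\in\mathcal R$ takes a positive value. The ring is effectively closed under $\sigma\mapsto-\sigma$ and under multiplication by $\sigma$. So it is also undecidable whether a given $\varphi\in\mathcal R$ with $\varphi(0)=0$ takes a positive value on $(0,\infty)$. We encode this question.

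\medskip\noindent{\em An auxiliary equation.} Let $U(\sigma)$ be the vector whose entries are $\sigma$ and the sines and cosines of $\sigma^j$ and of $\sigma\sin\sigma^j$, for those $j$ that occur in $\varphi$. Then $U'=Q(U)$ and $\varphi'=Q_0(U)$, with computable integer polynomials $Q$ and $Q_0$. Moreover $U(0)$ is an integer vector, and $|U(\sigma)|\lesssim1+\sigma$ for $\sigma\geq0$. Put
\[
\mathcal P(U,V,\mu)=\big(\mu Q(U),\,Q_0(U)V^2\big),
\]
and let $k\geq2$ bound the degree of $\mathcal P$ in $(U,V)$. For $\mu>0$, the solution of the vector field $\mathcal P$ with initial value $Y_0=(U(0),1)$, taken at time $\sigma/\mu$, is
\[
Y(\sigma)=\Big(U(\sigma),\ \frac{\mu}{\mu-\varphi(\sigma)}\Big).
\]

\medskip\noindent{\em Modulation by an oscillator.} For a complex number $Z_0$ and a complex vector $Z_1$ consider
\[
\begin{array}{rcl}
\dot Z_0&=&(i+\mu^4-|Z_0|^2)Z_0,\\[2pt]
\dot Z_1&=&(i+\mu^4-|Z_0|^2)Z_1+Z_0|Z_0|^{2k}\,\mathcal P\big({\rm Re}(\overline{Z_0}Z_1)/|Z_0|^2,\mu\big).
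\end{array}
\]
In real coordinates this is a polynomial system $\dot Z=\Phi(Z,\mu)$ with integer coefficients. One has $\Phi(0,\mu)=0$, and $D\Phi(0,0)$ is multiplication by $i$.

Put $\eps=\mu^{4k+2}$ and $c=(1,Y_0)$. Direct substitution shows that the solution with $Z(0)=\eps c$ satisfies
\[
Z_1(t)=Z_0(t)\,Y(\sigma(t)),\qquad\sigma(t)=\mu\int_0^t|Z_0|^{2k}.
\]
The function $R=|Z_0|^2$ solves the logistic equation $\dot R=2(\mu^4-R)R$. It increases, stays below $\mu^4$, and exceeds $\mu^4/2$ after a time $O(\mu^{-4}\log(1/\mu))$. There are two cases.
\begin{enumerate}[(i)]
\item Suppose $\varphi\le0$ on $(0,\infty)$. Then the last entry of $Y$ lies in $(0,1]$. For $t\le2/\eps$ we have $\sigma(t)\le2/\mu$, and so $|Z(t)|\lesssim\mu^2(1+2/\mu)\to0$.
\item Suppose $\varphi(\sigma_0)>0$ for some $\sigma_0>0$. For $\mu<\varphi(\sigma_0)$, the function $Y$ has a pole before $\sigma_0$. So $Z$ becomes unbounded within a time $O(\mu^{-4k-1})=o(1/\eps)$.
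\end{enumerate}

\medskip\noindent{\em The QSS problem.} The vector $\hat c(\mu)=\Phi(\eps c,\mu)/\eps$ is polynomial in $\mu$. With $X=[0,1]$ consider
\begin{equation}\label{encode}
\dot x=\eps,\qquad\dot z=\Phi(z+\hat c\,x+\eps c,\mu)-\eps\hat c .
\end{equation}
Condition (Q) holds with $\Psi=-\hat c\,x$. The speed is $\eps$, and $b=0$ because $D_zf=0$. At $\mu=0$ the QSS variety consists of stationary points, with diagonalizable Jacobian and eigenvalues $0$ and $\pm i$.

For any initial value on the QSS variety, $Z=z+\hat c\,x+\eps c$ is the solution discussed above, and $y-\bar y=(0,Z-\eps c)$. Hence $E(\mu,1/\eps)\to0$ in case (i), while $E(\mu,1/\eps)=1$ for small $\mu$ in case (ii). This proves the first assertion.

\medskip\noindent{\em Mass action.} Consider the segment of the QSS variety over $[0,2]$ at $\mu=0$. Choose rational translates of the coordinates that are positive at all points within distance $2$ of this segment, and multiply \eqref{encode} by their product $\Pi$. Written in the translated coordinates, every monomial in the $j$-th equation then contains the $j$-th variable. So it is the contribution of one reaction that creates or consumes one molecule of this species (compare H\'ars and T\'oth \cite{ht}).

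Near the segment, $\Pi$ is bounded above and below by positive constants, and the orbits and the QSS variety are unchanged. The new speed is $\asymp\eps$, the drift is $O(\eps^2)$, and the Jacobian at the stationary points is multiplied by a positive number.

In case (i), $Z\to0$ uniformly while $x\le2$ (in the old coordinates). Thus $\dot x=\eps\,(\Pi(x,\Psi(x))+o(1))$, and Gronwall's lemma shows $E\to0$ on time intervals of length $O(1/\eps)$. In case (ii), start at $x=0$. Then $|Z|$ reaches $1$ at a time $o(1/\eps)$, when $x$ and $\bar x$ are still $o(1)$. So $E$ does not tend to $0$. \qed

\end{document}
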